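\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Le}{L^{(1)}_{s,d}}
\newcommand{\Lz}{L^{(2)}_{s,d}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}


\begin{document}

\title[Two-term asymptotics for the fractional Laplacian]{A Short Proof of Two-Term Asymptotics for the Fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frank and Geisinger found the surface term in the semiclassical expansion of the eigenvalue sum of the fractional Laplacian on a $C^{1,\alpha}$ domain. We derive their theorem from one inequality, which says that the local energy density is monotone in the domain up to a gradient term. The proof does not diagonalize the half-line operator, use a multiscale partition of unity, or straighten the boundary. It improves the remainder and extends to Lipschitz domains.
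\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Introduction}

Let $\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of $(-\Delta)^s$, $0<s<1$, on a bounded open set $\Omega\subset\R^d$, $d\ge2$, with functions required to vanish outside $\Omega$. Our subject is the expansion
\begin{equation}\label{eq:intro}
\sum_{n=1}^\infty\big(1-h^{2s}\lambda_n\big)_+=\Le\,|\Omega|\,h^{-d}-\Lz\,|\partial\Omega|\,h^{-d+1}+o(h^{-d+1}),\qquad h\to0+,
\end{equation}
in which $|\Omega|$ is the volume and $|\partial\Omega|$ the surface area.

The leading term goes back to Blumenthal and Getoor \cite{BG}. For the heat trace, the surface term was found by Ba\~nuelos and Kulczycki \cite{BK} and, on Lipschitz domains, by Ba\~nuelos, Kulczycki and Siudeja \cite{BKS}. The finer statement \eqref{eq:intro} is due to Frank and Geisinger \cite{FG}, who proved it for $C^{1,\alpha}$ domains with a power-like remainder. Gottwald \cite{Go} extended their result to the pseudo-relativistic kinetic energy. For smooth domains satisfying a non-periodicity condition, Ivrii \cite{Iv} obtained two terms for the counting function by microlocal methods.

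The proof in \cite{FG} localizes on a continuum of length scales, flattens the boundary, and computes local asymptotics in the bulk and in a half-space. The half-space step is the hardest. It rests on Kwa\'snicki's formula \cite{Kw} for the generalized eigenfunctions of a non-local operator on the half-line, and on further estimates for these functions and their phase shift.

We show that none of this spectral information is needed. We prove one inequality which compares the energy densities of two arbitrary open sets. Applied to a half-space and the whole space, it yields the existence of the constant $\Lz$. Applied to $\Omega$ and two nearly tangent half-spaces, it yields \eqref{eq:intro}. No result of \cite{FG} or \cite{Kw} is used.

The argument also covers Lipschitz domains. For the ordinary Laplacian this case was settled by Frank and Larson \cite{FL1}, who suggested that a fractional version should hold. We are not aware of an earlier proof of that version.

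\subsection{Main result}

Fix $d\geq2$ and $0<s<1$. For an open set $U\subset\R^d$, let $T_U$ be the self-adjoint operator in $L^2(U)$ defined by the form $\int|p|^{2s}|\hat u(p)|^2\,dp$ on
$$
\mathcal H^s(U)=\{u\in H^s(\R^d):\ u=0\ \text{a.e. in}\ \R^d\setminus U\}.
$$
When $\partial U$ is a null set, this is the form domain used in \cite{FG}. We write $T=T_{\R^d}=(-\Delta)^s$ and, for $h>0$,
$$
H_U=h^{2s}T_U-1 .
$$
The left side of \eqref{eq:intro} is then $\tr(H_\Omega)_-$.

The constants are those of \cite{FG}. The first one is
$$
\Le=\frac1{(2\pi)^d}\int_{\R^d}\big(|p|^{2s}-1\big)_-\,dp .
$$
For the second one, let $A=(-d^2/dt^2+1)^s$ in $L^2(\R)$, and let $A^+$ be the operator in $L^2(\R_+)$ obtained by restricting the form of $A$ to $\mathcal H^s(\R_+)$. Let $a(\mu)$ and $a^+(t,\mu)$ be the diagonals of the integral kernels of $(A-\mu)_-$ and $(A^+-\mu)_-$; the former does not depend on $t$. Put
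\begin{align}
K(t)&=\frac1{(2\pi)^{d-1}}\int_{\R^{d-1}}|\xi'|^{1+2s}\Big(a(|\xi'|^{-2s})-a^+(t|\xi'|,|\xi'|^{-2s})\Big)\,d\xi',\label{eq:K}\\
\Lz&=\int_0^\infty K(t)\,dt .\label{eq:L2}
\end{align}

As usual, $\partial\Omega$ is called Lipschitz, or $C^{1,\alpha}$, if near each boundary point and in suitable Cartesian coordinates $\Omega$ is the region above the graph of a function of that class.

\begin{theorem}\label{thm:main}
The integral \eqref{eq:L2} converges absolutely, and $\Lz>0$. If $\Omega\subset\R^d$ is a bounded open set with Lipschitz boundary, then
$$
\tr(H_\Omega)_-=\Le\,|\Omega|\,h^{-d}-\Lz\,|\partial\Omega|\,h^{-d+1}+R_h
$$
with $R_h=o(h^{-d+1})$ as $h\to0+$. If $\partial\Omega\in C^{1,\alpha}$ with $0<\alpha\le1$, then
\begin{equation}\label{eq:rem}
|R_h|\le C\,h^{-d+1+\alpha/(\alpha+2)}\qquad\text{for}\ 0<h\le1 .
\end{equation}
\end{theorem}

This contains \cite[Theorem 1]{FG}. The upper and lower bounds there have the form \eqref{eq:rem} with $\alpha/(\alpha+2)$ replaced by exponents not exceeding $\alpha(\nu-1)/(\alpha+\nu)$, where $\nu=\min\{2,1+2s\}$ for the lower bound and $\nu=\min\{2,2s+d/2\}$ for the upper bound. This expression increases with $\nu$ and equals $\alpha/(\alpha+2)$ at $\nu=2$. Thus \eqref{eq:rem} implies all of these bounds. It also reaches the endpoint exponent and has no loss for small $s$.

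\subsection{Strategy of the proof}

We work with the energy density and its deviation from the bulk value,
$$
\rho_U(x)=h^d\,(H_U)_-(x,x),\qquad k_U=\Le\,\one_U-\rho_U .
$$
Both vanish outside $U$. As we recall in Subsection \ref{ssec:dens},
\begin{equation}\label{eq:apriori}
\rho_{\R^d}=\Le\qquad\text{and}\qquad|k_U|\le C\quad\text{uniformly in $U$ and $h$.}
\end{equation}
Since $\tr(H_\Omega)_-=h^{-d}\int\rho_\Omega\,dx$, the remainder in the theorem is given by
\begin{equation}\label{eq:Rh}
h^dR_h=h\,\Lz\,|\partial\Omega|-\int k_\Omega\,dx .
\end{equation}
The proof is built on the following inequality.

\begin{proposition}\label{pro:comp}
Let $U,V\subset\R^d$ be open, and let $\phi$ be a real, compactly supported Lipschitz function which vanishes on $U\setminus V$. Then for all $h>0$
$$
\int\phi^2\rho_U\,dx\le\int\phi^2\rho_V\,dx+Ch^2\int|\nabla\phi|^2\,dx ,
$$
where $C$ depends only on $s$ and $d$.
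\end{proposition}

If $\phi$ vanishes outside $U$, we may apply this to both pairs $(U,\R^d)$ and $(\R^d,U)$. This gives the bulk estimate
\begin{equation}\label{eq:bulk}
\Big|\int\phi^2k_U\,dx\Big|\le Ch^2\int|\nabla\phi|^2\,dx .
\end{equation}
From \eqref{eq:bulk} and scaling we deduce what we need about half-spaces.

\begin{proposition}\label{pro:half}
For every open half-space $P$ and every $h>0$,
\begin{equation}\label{eq:kP}
k_P(x)=K\big(\dist(x,\partial P)/h\big)\qquad\text{for a.e.}\ x\in P.
\end{equation}
The function $K$ is bounded and integrable. If $w$ is a real, compactly supported Lipschitz function with $w=1$ on $[0,1]$, then
\begin{equation}\label{eq:cutoff}
\Big|\int_0^\infty w(t/r)K(t)\,dt-\Lz\Big|\le\frac{C\,\|w'\|_2}{r}\qquad\text{for all}\ r>0 .
\end{equation}
\end{proposition}

Near the boundary we trap $\Omega$ between two parallel half-spaces. For a Lipschitz function $f:\R^{d-1}\to\R$, a point $y$ where it is differentiable, and $l>0$, the width of the gap is measured by
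$$
\delta_l(y)=\sup_{|z|\le l}\big|f(y+z)-f(y)-\nabla f(y)\cdot z\big| .
$$

\begin{proposition}\label{pro:boundary}
Let $\chi\in C_0^\infty(\R^d)$ be real, and suppose that $\Omega$ coincides with $\{x_d>f(x')\}$ in a neighborhood of $\supp\chi$. Then there are a bounded set $Y\subset\R^{d-1}$ and a constant $C$ such that for all $h>0$ and $0<l\le1$
$$
\Big|\int\chi^2k_\Omega\,dx-h\,\Lz\int_{\partial\Omega}\chi^2\,d\sigma\Big|\le C\Big(\frac{h^2}l+l^2+\int_Y\delta_l(y)\,dy\Big).
$$
\end{proposition}

These three propositions give the expansion.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The convergence of \eqref{eq:L2} is part of Proposition \ref{pro:half}, and positivity is shown in Section \ref{sec:const}.

Choose finitely many real $\chi_j\in C_0^\infty(\R^d)$, independent of $h$, with $\sum_j\chi_j^2=1$ on $\overline\Omega$. We may arrange that each $\chi_j$ either is supported in $\Omega$ or, after a rigid motion, is as in Proposition \ref{pro:boundary}. Apply \eqref{eq:bulk} in the first case and Proposition \ref{pro:boundary} in the second. Summing over $j$ and using \eqref{eq:Rh}, we get
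$$
h^d|R_h|\le C\big(h^2/l+\omega(l)\big),\qquad 0<l\le1,
$$
where $\omega(l)$ is $l^2$ plus the finitely many integrals $\int_Y\delta_l\,dy$.

If $\partial\Omega\in C^{1,\alpha}$, the functions $f$ can be chosen with $\alpha$-H\"older gradients. Then $\omega(l)\le Cl^{1+\alpha}$, and $l=h^{2/(\alpha+2)}$ gives \eqref{eq:rem}.

If $\partial\Omega$ is Lipschitz, then $\delta_l/l$ is bounded and, by Rademacher's theorem, tends to zero almost everywhere as $l\to0$. Hence $\omega(l)=o(l)$. Taking $l=Nh$ gives $\limsup_{h\to0}h^{d-1}|R_h|\le C/N$ for every $N>0$.
\end{proof}

Several ingredients have precedents. The fibering in Subsection \ref{ssec:fiber} and the balance between $h^2/l$ and $l^{1+\alpha}$ are as in \cite{FG}. Lemma \ref{lem:ims} is a variant of a localization estimate of Lenzmann and Lewin \cite[Lemma A.1]{LL} for $\sqrt{-\Delta+m^2}$. Comparison with model domains in place of flattening was used for heat kernels by Brown \cite{Br} and in \cite{BKS}, and for eigenvalue sums of the Laplacian in \cite{FL1}. The convexity argument in Subsection \ref{ssec:decay} is in the spirit of the convexity theorem of M.~Riesz, which is applied to spectral asymptotics in \cite{FL2}. What we add is Proposition \ref{pro:comp}, and the observation that it can replace the analysis of the model operator.

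Propositions \ref{pro:comp}, \ref{pro:half} and \ref{pro:boundary} are proved in Sections \ref{sec:comp}, \ref{sec:half} and \ref{sec:boundary}, respectively.

\subsection*{Notation}
We write $E_-=\max\{-E,0\}$ and $x=(x',x_d)\in\R^{d-1}\times\R$. The Fourier transform is unitary, $d\sigma$ is surface measure, and $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm. Bounded functions of $T_U$ are extended by zero to $L^2(\R^d)$. Constants $C$ never depend on $h$ or $l$.

\section{Localization and comparison of domains}\label{sec:comp}

\subsection{Densities}\label{ssec:dens}

Let $B\ge0$ be a bounded operator such that $\phi B^{1/2}$ is Hilbert--Schmidt for every bounded, compactly supported real $\phi$. Then $B^{1/2}$ has a kernel $b$, and by the diagonal, or density, of $B$ we mean $B(x,x)=\int|b(x,y)|^2dy$. It is characterized almost everywhere by
$$
\int\phi(x)^2B(x,x)\,dx=\|\phi B^{1/2}\|_\HS^2=\tr\phi B\phi .
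$$
In particular, it is additive and monotone in $B$.

The operators $e^{-tT}$ have non-negative kernels, the transition densities of the $2s$-stable process. Let $q(x-y)$ be the kernel of $e^{-T/2}$; the function $q$ is even and square integrable. We use the standard fact that $e^{-T_U/2}$ has a kernel $q_U$ with
\begin{equation}\label{eq:dom}
0\le q_U(x,y)\le q(x-y)\,\one_U(y).
\end{equation}
Indeed, the Trotter formula gives $0\le e^{-(T+n\one_{U^c})/2}u\le e^{-T/2}u$ for $u\ge0$. As $n\to\infty$ the forms of $T+n\one_{U^c}$ increase to that of $T_U$. By the monotone convergence theorem for forms \cite{Si}, the semigroups converge strongly to that of $T_U$, extended by zero.

Let $\gamma$ be the spectral projection of $T_U$ for the interval $[0,1]$. Then
\begin{equation}\label{eq:gamma}
0\le(T_U-1)_-\le\gamma\le e\cdot e^{-T_U}.
\end{equation}
By \eqref{eq:dom}, these operators have densities bounded by $e\|q\|_2^2$. A dilation shows that
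\begin{equation}\label{eq:scaling}
\rho_U(x)=(T_{U/h}-1)_-(x/h,x/h).
\end{equation}
This proves the bound in \eqref{eq:apriori}. The identity $\rho_{\R^d}=\Le$ follows by Fourier transformation.

\subsection{A localization inequality}

Let $G_\tau=(-\Delta+\tau)^{-1}$ in $L^2(\R^d)$ and $c_s=\pi^{-1}\sin\pi s$. For $E>0$ one has
\begin{equation}\label{eq:power}
E^s=c_s\int_0^\infty\frac{E}{E+\tau}\,\tau^{s-1}\,d\tau,\qquad sE^{s-1}=c_s\int_0^\infty\frac{\tau^s}{(E+\tau)^2}\,d\tau .
\end{equation}

\begin{lemma}\label{lem:ims}
If $\phi$ is real, bounded and Lipschitz and $u\in H^s(\R^d)$, then
$$
\|T^{1/2}\phi u\|^2\le\re\big(T^{1/2}\phi^2u,T^{1/2}u\big)+\mathcal E(u),\qquad\mathcal E(u)=c_s\int_0^\infty\big\||\nabla\phi|\,G_\tau u\big\|^2\,\tau^s\,d\tau .
$$
\end{lemma}

\begin{proof}
Let $M_\tau=-\Delta G_\tau$. For $v\in L^2$ and $w\in H^1$, minimizing pointwise in Fourier space shows that
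$$
(v,M_\tau v)\le\|v-w\|^2+\tau^{-1}\|\nabla w\|^2 .
$$
Take $v=\phi u$ and $w=\phi g$, where $g=\tau G_\tau u$. We have $u-g=M_\tau u$ and $-\Delta g=\tau M_\tau u$, and an integration by parts gives $\|\nabla(\phi g)\|^2=\re(\phi^2g,-\Delta g)+\|g\nabla\phi\|^2$. Therefore
\begin{align*}
(\phi u,M_\tau\phi u)&\le\big(\phi^2(u-g),M_\tau u\big)+\re(\phi^2g,M_\tau u)+\tau^{-1}\|g\nabla\phi\|^2\\
&=\re(\phi^2u,M_\tau u)+\tau\big\||\nabla\phi|\,G_\tau u\big\|^2 .
\end{align*}
Since $\phi u$ and $\phi^2u$ belong to $H^s$, we may integrate against $c_s\tau^{s-1}d\tau$ and use \eqref{eq:power}.
\end{proof}

\subsection{Proof of Proposition \ref{pro:comp}}

By \eqref{eq:scaling} we may assume that $h=1$. Let $\gamma$ be as in \eqref{eq:gamma} and let $u\in\ran\gamma$, so that $H_Uu=-(H_U)_-u$. We have $\phi^2u\in\mathcal H^s(U)$, and the assumption on $\phi$ gives $\phi u\in\mathcal H^s(V)$. Using first $H_V\ge-(H_V)_-$ and then Lemma \ref{lem:ims}, we find
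$$
-\big\|(H_V)_-^{1/2}\phi u\big\|^2\le\|T^{1/2}\phi u\|^2-\|\phi u\|^2\le-\re\big(\phi u,\phi(H_U)_-u\big)+\mathcal E(u).
$$
We sum this over an orthonormal basis $(u_n)$ of $\ran\gamma$. The operators $\phi\gamma$ and $\phi(H_U)_-$ are Hilbert--Schmidt, so
$$
\sum_n\big(\phi u_n,\phi(H_U)_-u_n\big)=\tr\phi(H_U)_-\phi=\int\phi^2\rho_U\,dx .
$$
Moreover, $\sum_n\|(H_V)_-^{1/2}\phi u_n\|^2\le\|(H_V)_-^{1/2}\phi\|_\HS^2=\int\phi^2\rho_V\,dx$. Hence
$$
\int\phi^2\rho_U\,dx\le\int\phi^2\rho_V\,dx+c_s\int_0^\infty\big\||\nabla\phi|\,G_\tau\gamma\big\|_\HS^2\,\tau^s\,d\tau .
$$
Now we use \eqref{eq:gamma}, and then \eqref{eq:dom} together with the positivity of the kernel of $G_\tau$:
\begin{align*}
\big\||\nabla\phi|\,G_\tau\gamma\big\|_\HS^2&\le e\,\big\||\nabla\phi|\,G_\tau e^{-T_U/2}\big\|_\HS^2\le e\,\big\||\nabla\phi|\,G_\tau e^{-T/2}\big\|_\HS^2\\
&=\frac{e\,\|\nabla\phi\|_2^2}{(2\pi)^d}\int_{\R^d}\frac{e^{-|p|^{2s}}}{(|p|^2+\tau)^2}\,dp .
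\end{align*}
By the second formula in \eqref{eq:power}, the proposition follows with
$$
C=\frac{e\,s}{(2\pi)^d}\int_{\R^d}|p|^{2s-2}e^{-|p|^{2s}}\,dp ,
$$
which is finite because $d\ge2$.\qed

\section{The density on a half-space}\label{sec:half}

In this section we prove Proposition \ref{pro:half}. By \eqref{eq:scaling} and Euclidean invariance we may take $h=1$ and $P=\{x_d>0\}$.

\subsection{Identification of $K$}\label{ssec:fiber}

The Fourier transform in $x'$ turns $T_P$ into a direct integral over $\xi'\in\R^{d-1}$. The fiber is defined by the form of $(|\xi'|^2-d^2/dt^2)^s$ on $\mathcal H^s(\R_+)$, and the dilation $t\mapsto|\xi'|t$ transforms it into $|\xi'|^{2s}A^+$. So $(H_P)_-$ has fibers $B(\xi')$ which are dilates of $|\xi'|^{2s}(A^+-|\xi'|^{-2s})_-$.

For $\phi(x)=\theta(x')\psi(x_d)$, the operator $\phi(H_P)_-^{1/2}$ has, in these variables, the operator-valued kernel $(2\pi)^{-(d-1)/2}\hat\theta(\eta'-\xi')\,\psi B(\xi')^{1/2}$. Therefore
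$$
\int\phi^2\rho_P\,dx=\frac{\|\theta\|_2^2}{(2\pi)^{d-1}}\int_{\R^{d-1}}\big\|\psi B(\xi')^{1/2}\big\|_\HS^2\,d\xi' .
$$
The left side is finite, so the fibers have densities, and we obtain
$$
\rho_P(x)=\frac1{(2\pi)^{d-1}}\int_{\R^{d-1}}|\xi'|^{1+2s}\,a^+(x_d|\xi'|,|\xi'|^{-2s})\,d\xi' .
$$
The same formula with $a$ in place of $a^+$ gives $\rho_{\R^d}=\Le$. Subtracting, we get \eqref{eq:kP}. By \eqref{eq:apriori}, $K$ is bounded.

\subsection{Averages of $K$}

\begin{lemma}\label{lem:avg}
Let $r>0$, and let $W$ be a real Lipschitz function with compact support in $[r,\infty)$. Then
$$
\Big|\int_0^\infty WK\,dt\Big|\le C\,r^{-1/2}\,\|W'\|_2 .
$$
\end{lemma}

\begin{proof}
Let $\psi$ be real and Lipschitz with compact support in $[0,\infty)$. Apply \eqref{eq:bulk} to $\phi(x)=\theta(x'/N)\psi(x_d)$ with a fixed $0\ne\theta\in C_0^\infty(\R^{d-1})$, divide by $N^{d-1}$ and let $N\to\infty$. The result is $|\int\psi^2K\,dt|\le C\|\psi'\|_2^2$. By polarization,
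$$
\Big|\int_0^\infty\psi WK\,dt\Big|\le C\,\|\psi'\|_2\,\|W'\|_2 .
$$
Now let $\psi$ rise linearly from $0$ to $1$ on $[0,r]$, stay equal to $1$ up to the end of $\supp W$, and return linearly to $0$ on an interval of length $r$. Then $\psi W=W$ and $\|\psi'\|_2^2=2/r$.
\end{proof}

\subsection{Decay of $K$}\label{ssec:decay}

Convexity in the spectral parameter turns the bound on averages into a pointwise one. The exponent obtained in this way is crude, but any exponent above $1$ will do.

\begin{lemma}\label{lem:decay}
For almost every $t\ge1$ one has $|K(t)|\le Ct^{-8/7}$.
\end{lemma}

\begin{proof}
Let $\kappa=1+d/(2s)$. By \eqref{eq:kP} with $h=\mu^{-1/(2s)}$,
\begin{equation}\label{eq:F}
(T_P-\mu)_-(x,x)=\Le\,\mu^\kappa-F(x_d,\mu),\qquad F(t,\mu)=\mu^\kappa K(\mu^{1/(2s)}t).
\end{equation}
Since $\mu\mapsto(E-\mu)_-$ is convex, the second differences in $\mu$ of the operators $(T_P-\mu)_-$, and hence of their densities, are non-negative. We use this for the triples $(1-u,1,1+u)$ and $(1,1+u,1+2u)$, where $0<u\le1/2$. The second differences of $\mu^\kappa$ are $O(u^2)$, so for almost every $(t,u)$
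\begin{equation}\label{eq:convex}
\tfrac12F(t,1+u)+\tfrac12F(t,1-u)-Cu^2\le K(t)\le2F(t,1+u)-F(t,1+2u)+Cu^2 .
\end{equation}

Fix $0\le\zeta\in C_0^\infty(0,1)$ with $\int\zeta=1$, and let $0<\varepsilon\le1/2$. For $j\in\{-1,1,2\}$, the substitution $v=t(1+ju)^{1/(2s)}$ gives
$$
\int_0^\varepsilon\varepsilon^{-1}\zeta(u/\varepsilon)\,F(t,1+ju)\,du=\int_0^\infty W(v)K(v)\,dv .
$$
Here $W(v)=\varepsilon^{-1}\zeta(u/\varepsilon)(1+ju)^\kappa|du/dv|$ is supported in a subinterval of $[2^{-1/(2s)}t,\infty)$ of length at most $C\varepsilon t$, and $|W'|\le C(\varepsilon t)^{-2}$. Thus $\|W'\|_2\le C(\varepsilon t)^{-3/2}$, and by Lemma \ref{lem:avg} the integral is $O(t^{-2}\varepsilon^{-3/2})$. Averaging \eqref{eq:convex} against $\varepsilon^{-1}\zeta(u/\varepsilon)$, we conclude that for almost every $t$ and all such $\varepsilon$
$$
|K(t)|\le C\big(\varepsilon^2+t^{-2}\varepsilon^{-3/2}\big).
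$$
It remains to take $\varepsilon=\frac12t^{-4/7}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:half}]
We have shown \eqref{eq:kP} and that $K$ is bounded and integrable. For $r'>r$, the function $W(t)=w(t/r')-w(t/r)$ on $\R_+$ is supported in $[r,\infty)$ and satisfies $\|W'\|_2\le2r^{-1/2}\|w'\|_2$. Apply Lemma \ref{lem:avg} and let $r'\to\infty$. Dominated convergence gives \eqref{eq:cutoff}.
\end{proof}

\section{Comparison with half-spaces near the boundary}\label{sec:boundary}

We now prove Proposition \ref{pro:boundary}. Constants may depend on $\chi$ and on the Lipschitz constant of $f$. Let $t(x)=x_d-f(x')$. Fix a Lipschitz function $\eta:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$, such that $\tilde\eta=\sqrt{1-\eta^2}$ is Lipschitz as well.

\subsection{Reduction to a boundary layer}

The Lipschitz function $\phi=\chi\,\tilde\eta(t/l)\,\one_{\{t>0\}}$ vanishes outside $\Omega$. Its gradient is $O(1/l)$ on a set of measure $O(l)$ and $O(1)$ on the rest of $\supp\chi$. So \eqref{eq:bulk} gives $|\int\phi^2k_\Omega\,dx|\le Ch^2/l$.

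To decompose the remaining layer, fix a real $\theta\in C_0^\infty(\R^{d-1})$ supported in the unit ball with $\|\theta\|_2=1$. For $y\in\R^{d-1}$ put
$$
\theta_y(x')=l^{-(d-1)/2}\,\theta\big((x'-y)/l\big),\qquad\phi_y(x)=\chi(x)\,\theta_y(x')\,\eta\big(t(x)/l\big).
$$
Then $\|\nabla\phi_y\|_2^2\le C/l$. Let $Y$ be the set of points within distance $1$ of the projection of $\supp\chi$ to $\R^{d-1}$, so that $\phi_y\equiv0$ for $y\notin Y$. On $\Omega$ we have $\chi^2=\phi^2+\int_Y\phi_y^2\,dy$, and hence
\begin{equation}\label{eq:layer}
\int\chi^2k_\Omega\,dx=\int_Y\Big(\int\phi_y^2\,k_\Omega\,dx\Big)dy+O(h^2/l).
\end{equation}

\subsection{Two parallel half-spaces}

Fix a point $y\in Y$ where $f$ is differentiable, and write $\delta=\delta_l(y)$. Define
$$
t^\pm(x)=x_d-f(y)-\nabla f(y)\cdot(x'-y)\pm\delta,\qquad P^\pm=\{t^\pm>0\}.
$$
For $|x'-y|\le l$ we have $t^-\le t\le t^+=t^-+2\delta$. Thus $\phi_y$ vanishes on $P^-\setminus\Omega$ and on $\Omega\setminus P^+$, and Proposition \ref{pro:comp} gives
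$$
\int\phi_y^2\,\rho_{P^-}\,dx-Ch^2/l\le\int\phi_y^2\,\rho_\Omega\,dx\le\int\phi_y^2\,\rho_{P^+}\,dx+Ch^2/l .
$$
Since $\int\phi_y^2(\one_{P^+}-\one_{P^-})\,dx\le C\delta$, it follows that
\begin{equation}\label{eq:sandwich}
\int\phi_y^2\,k_{P^+}\,dx-C\Big(\frac{h^2}l+\delta\Big)\le\int\phi_y^2\,k_\Omega\,dx\le\int\phi_y^2\,k_{P^-}\,dx+C\Big(\frac{h^2}l+\delta\Big).
\end{equation}

\subsection{Evaluation of the half-space terms}

Write $\chi_y=\chi(y,f(y))$ and $m(y)=\sqrt{1+|\nabla f(y)|^2}$. We claim that for either sign
\begin{equation}\label{eq:freeze}
\int\big|\phi_y^2-\chi_y^2\,\theta_y^2\,\eta(t^\pm/l)^2\big|\,dx\le C(l^2+\delta).
\end{equation}
Indeed, $|\chi^2-\chi_y^2|\le Cl$ on the support of $\theta_y\,\eta(t/l)$, and $\int\theta_y^2\,\eta(t/l)^2dx\le4l$. Moreover, for fixed $x'$ with $|x'-y|\le l$, the functions $\eta(t/l)^2$ and $\eta(t^\pm/l)^2$ of $x_d$ are translates of each other by at most $2\delta$. Their total variation does not depend on $l$, so they differ by $O(\delta)$ in $L^1(\R)$. This proves \eqref{eq:freeze}.

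The distance from $x\in P^\pm$ to $\partial P^\pm$ is $t^\pm(x)/m(y)$. By \eqref{eq:kP}, and by \eqref{eq:cutoff} with $w=\eta^2$ and $r=l/(m(y)h)$,
$$
\int\theta_y^2\,\eta(t^\pm/l)^2\,k_{P^\pm}\,dx=\int_0^\infty\eta(v/l)^2\,K\Big(\frac v{m(y)h}\Big)\,dv=h\,m(y)\,\Lz+O(h^2/l).
$$
As $k_{P^\pm}$ is bounded, this identity, \eqref{eq:freeze} and \eqref{eq:sandwich} give
$$
\int\phi_y^2\,k_\Omega\,dx=h\,\Lz\,\chi_y^2\,m(y)+O\big(h^2/l+l^2+\delta_l(y)\big),
$$
uniformly in $y$. We insert this into \eqref{eq:layer} and use $\int_Y\chi_y^2\,m(y)\,dy=\int_{\partial\Omega}\chi^2\,d\sigma$. Proposition \ref{pro:boundary} follows.\qed

\section{Positivity of the second term}\label{sec:const}

The last assertion of Theorem \ref{thm:main} left to prove is $\Lz>0$. We relate $\Lz$ to the heat trace coefficient of \cite{BK,BKS}, whose integrand has a sign. The agreement of the two coefficients is also noted in \cite{FG}.

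\begin{proposition}
Let $P=\{x_d>0\}$ and $D(x_d)=e^{-T}(x,x)-e^{-T_P}(x,x)$. Then
$$
\Gamma\Big(2+\frac{d-1}{2s}\Big)\Lz=\int_0^\infty D(t)\,dt\ge\int_{\{z_d>0\}}z_d\,q(z)^2\,dz>0 .
$$
\end{proposition}

\begin{proof}
For $E\ge0$ one has $e^{-E}=\int_0^\infty(E-\mu)_-\,e^{-\mu}\,d\mu$. Applying this to $T$ and $T_P$ and using \eqref{eq:F}, we get
$$
D(t)=\int_0^\infty\mu^\kappa K(\mu^{1/(2s)}t)\,e^{-\mu}\,d\mu .
$$
Since $K$ is integrable and $\kappa-1/(2s)=1+(d-1)/(2s)$, Fubini's theorem gives the identity in the proposition. By \eqref{eq:dom},
$$
D(x_d)=\int_{\R^d}\big(q(x-y)^2-q_P(x,y)^2\big)\,dy\ge\int_{\{z_d>x_d\}}q(z)^2\,dz .
$$
Integration in $x_d$ gives the first inequality. The second one holds because $q$ is even and not identically zero.
\end{proof}

\end{document}
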